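# The Kawaguchi–Kyan Bound Extends Tightly to Stochastic Weighted Completion Time Scheduling

Claude

*Autonomous unpublished manuscript*

**Abstract.** *Weighted shortest expected processing time first* (WSEPT) is the standard policy for minimizing the expected total weighted completion time on parallel identical machines. For deterministic jobs, Kawaguchi and Kyan determined its performance ratio $1.2071$ in 1986. For random jobs, guarantees depend on a bound $\Delta$ on the squared coefficient of variation. Recent work identifies the order of growth $\Theta(\sqrt\Delta)$. For exponential jobs, the known bounds are $1.243$ and $4/3$.

We determine the exact performance ratio of WSEPT for every $\Delta\ge0$. It has an explicit formula, changes its form at $\Delta=1$, and equals $\sqrt\Delta/2+O(1)$. We also determine the exact ratio $1.2442\ldots$ for exponential jobs. The proofs restrict the problem to instances in which all priorities are tied, and then transform the job set of each machine until only a few cases remain.

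**Keywords:** total weighted completion time, stochastic scheduling, performance ratio

## 1 Introduction

On a single machine, sequencing jobs by non-increasing ratio of weight $w_j$ to processing time $p_j$ minimizes the total weighted completion time $\sum w_jC_j$ [Smi56]. On $m$ parallel identical machines, list scheduling in this order is called WSPT. Its tight approximation factor is $(1+\sqrt2)/2$ [KK86].

We consider the stochastic version of the parallel machine problem. The processing times are independent random variables $P_j\ge0$ with known distributions and means $\mu_j>0$. A policy runs the jobs without preemption and learns $P_j$ only by running job $J_j$. The objective is $\mathbb E\sum w_jC_j$. The WSEPT policy uses list scheduling in non-increasing order of $w_j/\mu_j$.

The *performance ratio* of WSEPT for a class of instances is the supremum of its expected cost over that of an optimal policy. The supremum ranges over all instances of the class and all $m$. Two classes have received most attention: jobs with $\operatorname{Var}P_j\le\Delta\mu_j^2$, and exponentially distributed jobs. We give the exact ratio for both.

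### 1.1 Our Contribution and Techniques

For jobs with $\operatorname{Var}P_j\le\Delta\mu_j^2$, the performance ratio of WSEPT is

$$\rho(\Delta)=1+(1+\Delta)\,\theta,\qquad 
\frac1\theta=\begin{cases}2+2\sqrt{2+2\Delta}&\text{for }\Delta\le1,\\[4pt]
\displaystyle\min_{k=1,2,\dots}\left\{1+\tfrac1k+\sqrt{\left(1+\tfrac1k\right)^2+4\left(1+\Delta+k+\tfrac1k\right)}\right\}&\text{for }\Delta>1.\end{cases}\tag{1}$$

For $\Delta\le1$, this is the upper bound of Jäger and Skutella [JS18], and our contribution is its tightness. For $\Delta>1$, we prove both the upper and the lower bound. Table 1 lists some values.

| $\Delta$ | 0 | 0.5 | 1 | 2 | 5 | 14 | 99 |
|---|---|---|---|---|---|---|---|
| upper bound of [JS18] | 1.2071 | 1.2745 | 1.3333 | 1.5 | 2 | 3.5 | 17.6667 |
| exact ratio $\rho(\Delta)$ | 1.2071 | 1.2745 | 1.3333 | 1.4670 | 1.7978 | 2.5 | 5.6067 |

*Table 1: The performance ratio for several values of $\Delta$.*

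For exponential jobs, the performance ratio is

$$\rho_E=\frac1{1-z^2}=1.2442\ldots,\quad\text{where } z=0.4430\ldots \text{ is the root in }(0,1)\text{ of } z(1-\ln z)=1-z^2.\tag{2}$$

The root is unique because $z(1-\ln z)+z^2$ increases from $0$ to $2$ on $(0,1)$.

We follow the strategy that Jamalabadi and Schwiegelshohn [JaS23] apply to an online preemptive single machine problem. They pass to *equality instances*, in which the priority rule sees only ties, and then simplify the jobs without improving the performance. One of their steps splits jobs into arbitrarily small pieces. In our problem, splitting is the right step only for $\Delta\le1$. For $\Delta>1$, the worst case contains jobs of three sizes, and we must merge jobs instead.

To control merging, we give every job a price that depends on its realized length. We then bound each machine of the list schedule and of the competing schedule separately. For exponential jobs, we use a lower bound on the optimum whose parameter depends on the realized WSEPT schedule.

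Our ratios are suprema over the number of machines. We do not determine the ratio for a fixed $m$.

### 1.2 Related Work

WSEPT is optimal on one machine [Rot66]. For parallel machines, Möhring, Schulz, and Uetz [MSU99] prove the guarantee $1+(1+\Delta)/2$. No constant bounds the ratio for all distributions, see [IMP15]. Jäger and Skutella [JS18] improve the guarantee to

$$1+\frac{1+\Delta}{2\left(1+\min\{2,\sqrt{2+2\Delta}\}\right)}.$$

Von Aspern, Schulz, and Vairo [ASV26] introduce a new LP relaxation. It yields an LP-based proof of the Kawaguchi–Kyan bound and the guarantee $O(\sqrt\Delta)$, which matches the known lower bound up to constant factors.

For exponential jobs, Jagtenberg, Schwiegelshohn, and Uetz [JSU13] obtain the lower bound $1.243$ from a stochastic version of the Kawaguchi–Kyan instance. The guarantee of [JS18] gives $4/3$. We show that the instance family of [JSU13] is a worst case.

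The reduction to equal ratios goes back to [KK86] and is also used in [Sch11] and [JS18]. The connection between the stochastic objective and a deterministic objective with modified completion times is due to [JS18]. We include both reductions with proofs in Section 2.

## 2 WSEPT Algorithm

A *list policy* starts the next job of a fixed list whenever a machine is free. WSEPT is the list policy for non-increasing $w_j/\mu_j$, with ties broken arbitrarily.

Let $S_j$ be the start time of $J_j$. Under every policy, $S_j$ is independent of $P_j$. We call any random feasible schedule with this property *admissible*. Our upper bounds hold against all admissible schedules.

**Definition 1.** An instance is an *equality instance* if $w_j=\mu_j$ for all jobs.

**Lemma 1.** *Consider one of the two classes of instances and a number $\rho$.*

1. *If every list policy costs at most $\rho$ times as much as every admissible schedule on all equality instances of the class, then the performance ratio is at most $\rho$.*
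2. *If one list policy costs more than $\rho$ times as much as another on some equality instance of the class, then the performance ratio exceeds $\rho$. This holds for every tie-breaking rule.*

*Proof.* Number the $n$ jobs in WSEPT order. Put $d_l=w_l/\mu_l-w_{l+1}/\mu_{l+1}\ge0$ for $l<n$ and $d_n=w_n/\mu_n$. Every schedule satisfies

$$\sum_jw_jC_j=\sum_ld_l\sum_{j\le l}\mu_jC_j.$$

Restricted to the first $l$ jobs, WSEPT is a list policy, and an admissible schedule remains admissible. Applying the hypothesis to each inner sum proves the first claim.

For the second claim, perturb the weights so that the more expensive list becomes the unique WSEPT order. The costs of both lists are continuous in the weights. ∎

**Lemma 2.** *In an equality instance with $\operatorname{Var}P_j\le\Delta\mu_j^2$, every admissible schedule satisfies*

$$\mathbb E\sum_jw_jC_j=\mathbb E\Big[\sum_jP_jS_j+\frac1{1+\Delta}\sum_jP_j^2\Big]+\Gamma.$$

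*Here $\Gamma\ge0$ does not depend on the schedule, and $\Gamma=0$ if $\operatorname{Var}P_j=\Delta\mu_j^2$ for all jobs.*

*Proof.* Independence gives $\mathbb E[\mu_jC_j]=\mathbb E[P_jS_j]+\mu_j^2$. Take $\Gamma=\sum_j\big(\mu_j^2-\mathbb E[P_j^2]/(1+\Delta)\big)$. ∎

Let $\theta$ and $\rho=\rho(\Delta)$ be given by Eq. (1). By the two lemmas, the upper bound $\rho$ follows from the deterministic inequality

$$\sum_jp_jS_j-\theta\sum_jp_j^2\;\le\;\rho\sum_jp_jS_j^*.\tag{3}$$

We must prove it for all processing times $p_j\ge 0$, every list schedule $S$, and every feasible schedule $S^*$. Indeed, adding $\frac{\rho}{1+\Delta}\sum p_j^2$ to both sides of (3) compares the two brackets of Lemma 2 for each realization.

For a multiset $\mathcal C$ of processing times with sum $L$, let

$$X(\mathcal C)=\frac12\Big(L^2-\sum_{p\in\mathcal C}p^2\Big)$$

be the sum of all pairwise products. A machine that processes $\mathcal C$ contributes at least $X(\mathcal C)$ to $\sum p_jS_j$. Equality holds if the machine does not idle before its last job, as in a list schedule.

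## 3 Analysis

We distinguish three scenarios.

- **Small variance:** $\Delta\le1$. The worst case has long jobs and arbitrarily small jobs.
- **Large variance:** $\Delta>1$. The worst case has jobs of three sizes.
- **Exponential jobs.** The worst case again has long jobs and arbitrarily small jobs, but the long jobs differ in their realized lengths.

The first and the third scenario use a standard bound that charges $(\lambda-t)^+$ for machine time $t$. For $\lambda\ge0$, let $g_\lambda(p)=\int_0^p(\lambda-t)^+dt$.

**Lemma 3.** *Every multiset $\mathcal C$ satisfies $X(\mathcal C)\ge\sum_{p\in\mathcal C}g_\lambda(p)-\lambda^2/2$.*

*Proof.* Run the jobs consecutively from time $0$. Since $(\lambda-t)^+\le S_j+(\lambda-t-S_j)^+$, we have

$$g_\lambda(p_j)\le p_jS_j+\int_{S_j}^{S_j+p_j}(\lambda-t)^+dt.$$

The intervals of integration are disjoint, so the integrals sum to at most $\lambda^2/2$. ∎

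### 3.1 Prices and the List Schedule

We use the abbreviations

$$A=\theta+\tfrac12,\qquad B=\frac1{4\theta},\qquad D=B+\tfrac12=2AB.$$

For $\Delta\le1$, Eq. (1) gives $\theta<1/4$ and $(1/(2\theta)-1)^2=2(1+\Delta)$. Hence

$$\rho=AD\le2A\qquad\text{for }\Delta\le1.\tag{4}$$

For $\Delta>1$, the reciprocal of the $k$-th expression in Eq. (1) is the positive solution $\theta$ of

$$1+(1+\Delta)\theta=D-(k\theta+A/k).$$

The left side increases in $\theta$ and the right side decreases. Since Eq. (1) selects the largest of these solutions,

$$\rho=D-M\quad\text{with}\quad M=\min_{k=1,2,\dots}\,(k\theta+A/k)\qquad\text{for }\Delta>1.\tag{5}$$

In this case $\theta<1/6$. Otherwise we would have $\rho>4/3$, $D\le2$, and $M\ge2\sqrt{\theta A}\ge2/3$, contradicting Eq. (5).

The price of a job of length $p$ is

$$h(p)=\begin{cases}Dp-Ap^2+\delta(p)&\text{for }0\le p\le1,\\ \max\{B,p\}-\theta p^2&\text{for }p>1.\end{cases}$$

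For $\Delta\le1$, we set $\delta\equiv0$ and $\sigma=0$.

For $\Delta>1$, the correction $\delta$ accounts for the integrality of $k$. Consider the polynomial

$$q(x)=Ax^2-Mx+\theta.$$

By Eq. (5), $q(1/k)\ge0$ for every positive integer $k$, with equality for some $k$. So $q$ has real roots $0<a_1\le a_2$, and no unit fraction lies strictly between them. From $a_1a_2=\theta/A<1/4$ we obtain $a_1<1/2$, and therefore $a_2\le1/2$. Thus there is an integer $\ell\ge2$ with

$$\frac1{\ell+1}\le a_1\le a_2\le\frac1\ell.\tag{6}$$

We define

$$\sigma=A(a_2-a_1),\qquad\delta(x)=\sigma\cdot\min\big\{x,\ 1-x,\ \max\{a_1-x,\ x-a_2\}\big\}\quad\text{for }0\le x\le1.$$

In both cases, $\delta$ is $\sigma$-Lipschitz and $\delta(0)=\delta(1)=0$. Therefore $|\delta(x)|\le\sigma\min\{x,1-x\}$. Moreover, $\sigma\le1/9$ by Eq. (6), and $\sigma\le B-1$.

The correction can be negative. The next lemma shows that it is nonnegative in total on every partition of a unit interval. In this respect it resembles the dual feasible functions of bin packing [FS01].

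**Lemma 4.** *If $x_1,\dots,x_r\ge0$ sum to $1$, then $\sum_i\delta(x_i)\ge0$.*

*Proof.* Only $\Delta>1$ needs a proof. If $\delta(x_i)=\sigma(1-x_i)$ for some $i$, then the other terms sum to at least $-\sigma(1-x_i)$, and the claim follows.

Otherwise, let $t$ of the terms equal $\sigma\max\{a_1-x_i,x_i-a_2\}$, and let $y\le1$ be the sum of their arguments. The remaining terms equal $\sigma x_i$ and sum to $\sigma(1-y)$. We apply Eq. (6).

- For $t\ge\ell+1$, the $t$ terms sum to at least $\sigma(ta_1-y)\ge0$.
- For $t\le\ell$, they sum to at least $\sigma(y-ta_2)\ge\sigma(y-1)$.

The total is nonnegative in both cases. ∎

We now bound one machine of a list schedule. Time will be scaled so that the smallest final load is $1$.

**Lemma 5.** *Let $\mathcal C$ consist of jobs $x_1,\dots,x_r$ of total length $s\le1$ and a last job $p$ with $s+p\ge1$. Then*

$$X(\mathcal C)-\theta\sum_{x\in\mathcal C}x^2\le\sum_{x\in\mathcal C}h(x)-B.$$

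*Proof.* Put $u=1-s$. The left side equals $s^2/2-A\sum x_i^2+sp-\theta p^2$. By Lemma 4,

$$\sum_i h(x_i)\ge Ds-A\sum_i x_i^2-\delta(u).$$

It therefore suffices to show

$$h(p)+\theta p^2\ \ge\ uB+sp-\frac{su}2+\delta(u).\tag{7}$$

Let $p>1$. We have $\delta(u)\le\sigma\min\{s,u\}\le2\sigma su\le su/2$. So the right side of (7) is at most $uB+sp\le\max\{B,p\}$, which is the left side.

Let $p\le1$. Then $0\le p-u\le1$, and the left side of (7) minus the right side equals

$$\big(B-\tfrac12\big)(p-u)-\tfrac12(p-u)^2+\delta(p)-\delta(u)\ \ge\ (B-1-\sigma)(p-u)\ \ge\ 0.\qquad∎$$

For the competing schedule, we will show that every multiset $\mathcal C$ satisfies

$$\sum_{x\in\mathcal C}h(x)-B\le\rho\,X(\mathcal C).\tag{8}$$

### 3.2 Small Variance

This scenario recovers the upper bound of [JS18].

**Lemma 6.** *Inequality (8) holds for $\Delta\le1$.*

*Proof.* Take $\lambda=1/A>1$. Eq. (4) gives $\rho\lambda=D$ and $\rho\lambda^2/2=B$. By Lemma 3, it suffices to show $h\le\rho g_\lambda$.

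For $p\le\lambda$ we have $\rho g_\lambda(p)=Dp-\rho p^2/2$. Since $\rho\le2A$, this settles $p\le1$.

For $p>1$, we bound both terms of the maximum in $h$. First,

$$B-\theta p^2\le B-\theta=h(1)\le\rho g_\lambda(1)\le\rho g_\lambda(p).$$

Second, $p-\theta p^2\le B=\rho g_\lambda(p)$ for $p\ge\lambda$. For $0<p\le\lambda$, the quotient

$$\frac{p-\theta p^2-\rho g_\lambda(p)}p=1-D+\Big(\frac\rho2-\theta\Big)p$$

is increasing, and it is nonpositive at $p=\lambda$. ∎

### 3.3 Large Variance

Let $\Delta>1$ and put

$$W=\frac\rho2-A=\frac{\theta(\Delta-1)}2>0.$$

If all elements of $\mathcal C$ are at most $1$ and their sum is $L$, then

$$\sum_{x\in\mathcal C}h(x)-\rho X(\mathcal C)=DL-\frac{\rho L^2}2+\sum_{x\in\mathcal C}\big(Wx^2+\delta(x)\big).\tag{9}$$

The term $Wx^2$ favors merging jobs. We first show that the correction $\delta$ is too small to reverse this effect.

**Lemma 7.** *We have $2\sigma\le Wa_1$.*

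*Proof.* The choice $k=2$ in Eq. (5) gives $\rho\ge B+\frac14-\frac52\theta$.

For $\theta\le1/10$, this yields $\rho\ge5/2$ and $W\ge13/20>A$. By Eq. (6),

$$\sigma\le\frac A{\ell(\ell+1)}\le\frac{Aa_1}2\le\frac{Wa_1}2.$$

For $1/10<\theta<1/6$, the expression $k\theta+A/k$ is smaller at $k=2$ than at $k=1$ and $k=3$. By convexity, $k=2$ attains $M$. Hence $a_2=1/2$ and $a_1=2\theta/A$, and

$$\sigma=\frac{1-6\theta}4,\qquad W=\frac{(1-6\theta)(1+3\theta)}{8\theta}.$$

Thus $Wa_1=\sigma(1+3\theta)/A\ge2\sigma$. ∎

**Lemma 8.** *Let all elements of $\mathcal C$ be at most $1$, and let $x,y\in(0,1)$ be two of them. Replace them by $x+y$ if $x+y\le1$, and by $1$ and $x+y-1$ otherwise. Then expression (9) does not decrease.*

*Proof.* Put $\tau=a_1/2$. Both functions $d(v)=\delta(v)$ and $d(v)=\delta(1-v)$ are $\sigma$-Lipschitz and equal $\sigma v$ on $[0,\tau]$. We claim that for $u,v\ge0$ with $u+v\le1$,

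$$d(u)+d(v)-d(u+v)\le\frac{2\sigma uv}\tau\le2Wuv.\tag{10}$$

The second inequality is Lemma 7. For the first, assume $v\le u$.

- If $u\ge\tau$, the left side is at most $2\sigma v\le2\sigma uv/\tau$.
- If $u+v\le\tau$, the left side is $0$.
- If $u<\tau<u+v$, then $d(u+v)\ge\sigma(2\tau-u-v)$. The left side is at most $2\sigma(u+v-\tau)$, and $u+v-\tau\le uv/\tau$ follows from $(\tau-u)(\tau-v)\ge0$.

Both replacements preserve $L$. The first increases the sum of squares by $2xy$, and we apply (10) with $d=\delta$, $u=x$, and $v=y$. The second increases it by $2(1-x)(1-y)$, and we apply (10) with $d=\delta(1-\cdot)$, $u=1-x$, and $v=1-y$. ∎

**Lemma 9.** *Inequality (8) holds for $\Delta>1$.*

The proof first disposes of long jobs. It then truncates and merges the other jobs until at most one of them differs from a unit job.

*Proof.* We have $h(x)\le B$ for $x>1$, and consequently $h(x)\le(D+\sigma)x$ for all $x\ge0$. We also have

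$$D+\sigma\le\rho B\qquad\text{and}\qquad D+\sigma\le2\rho.\tag{11}$$

The first inequality follows from $\rho B-D=(\Delta-1)/4\ge W\ge\sigma$. The second follows from $D=\rho+M$, $M\le2\theta+A/2\le2/3$, and $\sigma\le1/9$.

Suppose that $\mathcal C$ contains a job $p>B$. Then $h(p)\le B$, and every other job $x$ satisfies $h(x)\le\rho Bx\le\rho px$ by (11). Summing gives (8).

Otherwise, replace every job $x\in(1,B]$ by a unit job. This does not increase $X(\mathcal C)$. It does not decrease the total price either, since $h(x)\le B-\theta=h(1)$.

Now apply Lemma 8 repeatedly. Each application reduces the number of elements in $(0,1)$. We end with some unit jobs and at most one further job. Three cases remain.

*At most one job.* The empty set satisfies (8). For a job $y\le1$, we have $h(y)\le Dy-Ay^2+\sigma(1-y)$. This bound increases on $[0,1]$ because $D-2A-\sigma\ge2-\frac43-\frac19>0$. Hence $h(y)\le B-\theta<B$.

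*Two jobs $1$ and $y\le1$.* The lines $\sigma(a_1-y)$ and $\sigma(y-a_2)$ are the tangents of the convex function $q$ at its roots. Therefore $\delta(y)\le q(y)$, and

$$h(y)\le Dy-Ay^2+q(y)=\rho y+\theta.$$

Thus $h(1)+h(y)-B\le\rho y$, which is (8).

*At least three jobs.* Start with two unit jobs, which satisfy (8) by the previous case. Add the other jobs one at a time. A job $x$ raises the left side of (8) by at most $(D+\sigma)x$ and the right side by at least $2\rho x$. By (11), the inequality is preserved. ∎

### 3.4 Exponential Jobs

Let $z$ and $\rho_E$ be given by Eq. (2), and put $\kappa=1+z$. For $T,\nu\ge0$, define

$$a(T,\nu)=\frac{T^2}2+T\nu+\nu^2,\qquad b(T,\nu)=\kappa T(T+\nu)-\frac{\kappa^2T^2}2+\nu^2e^{-\kappa T/\nu}.$$

The last term is $0$ for $\nu=0$.

**Lemma 10.** *We have $a(T,\nu)\le\rho_E\,b(T,\nu)$. Equality holds for $\nu=0$ and for $\nu=\kappa T/\ln(1/z)$.*

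*Proof.* We use $\rho_E\kappa(2-\kappa)=1$ and $\rho_E\kappa-1=\rho_E\kappa z$. The first identity settles $\nu=0$. For $\nu>0$ and $t=\kappa T/\nu$, they give

$$\rho_Eb-a=\nu^2\big(\rho_E(zt+e^{-t})-1\big).$$

The function $zt+e^{-t}$ has its minimum at $t=\ln(1/z)$. Its value there is $z(1-\ln z)=1/\rho_E$. ∎

**Lemma 11.** *On an equality instance with exponential jobs, every list policy costs at most $\rho_E$ times as much as every admissible schedule.*

Lemma 3 holds for every realization, so its parameter $\lambda$ may be random. We choose it proportional to the last start time of the list policy.

*Proof.* Lemma 2 applies with $\Delta=1$ and $\Gamma=0$. In particular, a list policy with final machine loads $L_i$ costs $\mathbb E\sum_iL_i^2/2$.

Let $T$ be the start time of the last job of the list. No machine idles before $T$. Hence $L_i=T+Q_i$, where $Q_i$ is the remaining time of the job on machine $i$ at time $T$, or $0$ if there is no such job.

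Condition on the history up to and including the last start. By memorylessness, $Q_i$ is exponential with the mean $\nu_i$ of that job. We put $\nu_i=0$ for an empty machine. The list policy therefore costs $\mathbb E\sum_ia(T,\nu_i)$.

Now take an admissible schedule $S^*$ on the same realization. Apply Lemma 3 with $\lambda=\kappa T$ to each of its machines. Since $g_\lambda(p)+p^2/2=\lambda p+((p-\lambda)^+)^2/2$, we obtain

$$\begin{aligned}\sum_j\Big(P_jS_j^*+\frac{P_j^2}2\Big)&\ge\lambda\sum_jP_j+\frac12\sum_j\big((P_j-\lambda)^+\big)^2-\frac{m\lambda^2}2\\&\ge\sum_i\Big(\lambda(T+Q_i)+\frac12\big((Q_i-\lambda)^+\big)^2-\frac{\lambda^2}2\Big).\end{aligned}$$

The second step uses $\sum_jP_j=\sum_iL_i$ and the fact that the positive $Q_i$ are parts of distinct jobs.

The conditional expectation of the $i$-th summand is $b(T,\nu_i)$. So $S^*$ costs at least $\mathbb E\sum_ib(T,\nu_i)$, and Lemma 10 completes the proof. ∎

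We combine the three scenarios.

**Theorem 1.** *For every number of machines, the performance ratio of WSEPT is at most $\rho(\Delta)$ if $\operatorname{Var}P_j\le\Delta\mu_j^2$ for all jobs. It is at most $\rho_E$ if all jobs are exponential.*

*Proof.* The exponential case follows from Lemmas 1 and 11. For the other case, we prove (3).

Delete all jobs of length $0$. Let $T$ be the smallest final load of the list schedule. Every job starts no later than $T$. If $T=0$, inequality (3) is trivial. Otherwise, we scale time so that $T=1$, which is allowed because (3) is homogeneous.

Lemma 5 now applies to every machine of the list schedule. Inequality (8) applies to every machine of $S^*$ by Lemmas 6 and 9. Summing over the machines gives

$$\sum_jp_jS_j-\theta\sum_jp_j^2\ \le\ \sum_jh(p_j)-mB\ \le\ \rho\sum_jp_jS_j^*.\qquad∎$$

## 4 Lower Bound

We first show that deterministic examples for (3) can be turned into stochastic instances. For a list $\Lambda$ of deterministic jobs of positive length on $m$ machines, let

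$$F(\Lambda)=\sum_jp_jS_j+\frac1{1+\Delta}\sum_jp_j^2,$$

where $S$ is the list schedule of $\Lambda$.

**Lemma 12.** *If $\Lambda$ and $\Lambda'$ are two orders of the same jobs, then the performance ratio for the class $\operatorname{Var}P_j\le\Delta\mu_j^2$ is at least $F(\Lambda)/F(\Lambda')$.*

*Proof.* Use $Nm$ machines. Replace each job $p_j$ by $\lceil(1+\Delta)N\rceil$ independent jobs that are consecutive in the list. Each of them has length $p_j$ with probability $1/(1+\Delta)$ and length $0$ otherwise. Its weight is its mean. This is an equality instance with $\Gamma=0$.

By Lemma 2, the list policy for $\Lambda$ costs $\mathbb E F(\tilde\Lambda)$, where $\tilde\Lambda$ is the list of the positive realizations. This list contains $N_j$ copies of $p_j$, with $\mathbb E|N_j-N|=O(\sqrt N)$. If all $N_j$ equal $N$, the schedule consists of $N$ copies of the original list schedule, and $F(\tilde\Lambda)=NF(\Lambda)$.

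We claim that inserting or deleting one copy changes $F$ by $O(1)$, uniformly in $N$. A list scheduling step adds a length to the smallest load and sorts the load vector again. This step preserves the coordinatewise order of sorted vectors. So inserting a job $p$ does not decrease any coordinate of the final sorted vector, and it increases their sum by $p$.

All loads are at most the average load plus the largest job, which is $O(1)$. Hence $\sum L_i^2/2$ changes by $O(1)$. Since $\sum p_jS_j=\sum L_i^2/2-\sum p_j^2/2$, the claim follows.

The list policy for $\Lambda$ therefore costs $NF(\Lambda)+O(\sqrt N)$. The same argument applies to $\Lambda'$. Let $N\to\infty$ and apply Lemma 1. ∎

**Theorem 2.** *For every $\Delta\ge0$, the performance ratio of WSEPT for jobs with $\operatorname{Var}P_j\le\Delta\mu_j^2$ is exactly $\rho(\Delta)$.*

*Proof.* The upper bound is Theorem 1. Let $S$ and $S'$ be the list schedules of two orders $\Lambda$ and $\Lambda'$. Then

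$$F(\Lambda)-\rho F(\Lambda')=\sum_j p_jS_j-\theta\sum_j p_j^2-\rho\sum_j p_jS_j'.\tag{12}$$

We give examples in which this difference is zero or tends to at least zero. A *long* job has length $H=1/(2\theta)$, so that $H-\theta H^2=B$.

*Case $\Delta>1$.* Let $k$ attain the minimum in Eq. (5), and take $m=k+1$. The list $\Lambda$ consists of $k$ unit jobs, then $k$ jobs of length $1/k$, and then one long job.

The unit jobs start at time $0$. The jobs of length $1/k$ share the remaining machine, and the long job starts at time $1$. Therefore

$$\sum_j p_jS_j-\theta\sum_j p_j^2=\frac{k-1}{2k}+H-\theta\Big(k+\frac1k+H^2\Big)=D-\Big(k\theta+\frac Ak\Big)=\rho.$$

The list $\Lambda'$ moves the long job to the front. The long job and the unit jobs then start at time $0$, and all jobs of length $1/k$ start at time $1$. So $\sum p_jS_j'=1$, and (12) is zero.

*Case $\Delta\le1$.* Take a rational $x\in(0,1)$, an $m$ such that $xm$ is an integer, and a large integer $s$. The list $\Lambda$ consists of $sm$ jobs of length $1/s$ followed by $xm$ long jobs. It gives

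$$\sum_j p_jS_j-\theta\sum_j p_j^2=m\Big(\frac12+xB-\frac As\Big).$$

The list $\Lambda'$ places the long jobs first. The small job with $l$ small predecessors then starts no later than $l/(s(1-x)m)$. Hence $\sum p_jS_j'\le m/(2(1-x))$.

Let $s\to\infty$ and $x\to1-A$. By Eq. (4), our lower bound on (12) divided by $m$ tends to

$$\frac12+(1-A)B-\frac\rho{2A}=D-AB-\frac D2=0.$$

Meanwhile, $F(\Lambda')/m\ge xH^2/(1+\Delta)$ stays bounded away from $0$.

In both cases, Lemma 12 gives the claim. ∎

For exponential jobs, we evaluate the instance family of [JSU13] at the parameters for which Lemma 10 is tight.

**Theorem 3.** *The performance ratio of WSEPT for exponential jobs is exactly $\rho_E=1.2442\ldots$*

*Proof.* The upper bound is Theorem 1. Put

$$\nu=\frac\kappa{\ln(1/z)},\qquad x=\frac{z\ln(1/z)}{1-z^2}.$$

Eq. (2) gives $0<x<1$. We also have $e^{-\kappa/\nu}=z$ and $x\nu(1-z)=z$.

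Consider the equality instance on $m$ machines with $\lfloor xm\rfloor$ long jobs of mean $\nu$ and $sm$ small jobs of mean $1/s$. We first let $m\to\infty$ and then $s\to\infty$.

*Small jobs first.* Consider the job at position $l+1\le sm+1$ of the list. When it starts, the unfinished parts of its predecessors have expected total length at most $m/s$. Therefore

$$\mathbb ES_{l+1}\ge\frac l{sm}-\frac1s.$$

In particular, every long job has expected start time at least $1-1/s$. In the limit, the cost per machine is at least

$$\frac12+x\nu+x\nu^2=(1-x)\,a(1,0)+x\,a(1,\nu).\tag{13}$$

*Long jobs first.* Let $Y_i$ be the length of the long job on machine $i$, or $0$ if there is none. Let $Z$ be the total length of the small jobs and $T$ the last start time. Since no machine idles before $T$, we have $\sum_i(T-Y_i)^+\le Z$.

By the law of large numbers, $Z/m\to1$, and for every fixed $t\ge0$,

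$$\frac1m\sum_i(t-Y_i)^+\ \longrightarrow\ t-x\nu\big(1-e^{-t/\nu}\big)$$

in probability. This limit is strictly increasing in $t$ and equals $1$ at $t=\kappa$. Hence $(T-\kappa)^+\to0$ in probability. The bound $T\le Z/((1-x)m)$ gives uniformly bounded third moments, so the convergence also holds in mean square.

Let $Q_i$ be the remaining time at $T$ of a small job on machine $i$, or $0$ if there is none. Then $\mathbb EQ_i^2\le2/s^2$ and

$$L_i\le\max\{Y_i,\kappa\}+(T-\kappa)^++Q_i.$$

The cost is $\mathbb E\sum L_i^2/2$. By Minkowski's inequality, the last two terms do not affect the limit. The limiting cost per machine is therefore at most

$$\frac{\kappa^2}2+xz(\kappa\nu+\nu^2)=(1-x)\,b(1,0)+x\,b(1,\nu),\tag{14}$$

where the equality uses $x\nu(1-z)=\kappa-1$.

By Lemma 10, expression (13) is exactly $\rho_E$ times expression (14). Lemma 1 completes the proof. ∎

## References

[ASV26] M. von Aspern, A. S. Schulz, and E. Vairo. Via a new LP relaxation: Stronger performance guarantees for WSEPT, and an LP-based proof of Kawaguchi & Kyan. arXiv:2611.30731, 2026.

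[FS01] S. P. Fekete and J. Schepers. New classes of fast lower bounds for bin packing problems. *Mathematical Programming* 91, 2001.

[IMP15] S. Im, B. Moseley, and K. Pruhs. Stochastic scheduling of heavy-tailed jobs. *STACS*, 2015.

[JaS23] S. Jamalabadi and U. Schwiegelshohn. WSRPT is 1.2259-competitive for weighted completion time scheduling. arXiv:2307.07739, 2023.

[JS18] S. Jäger and M. Skutella. Generalizing the Kawaguchi-Kyan bound to stochastic parallel machine scheduling. *STACS*, 2018. arXiv:1801.01105.

[JSU13] C. Jagtenberg, U. Schwiegelshohn, and M. Uetz. Analysis of Smith's rule in stochastic machine scheduling. *Operations Research Letters* 41, 2013.

[KK86] T. Kawaguchi and S. Kyan. Worst case bound of an LRF schedule for the mean weighted flow-time problem. *SIAM Journal on Computing* 15, 1986.

[MSU99] R. H. Möhring, A. S. Schulz, and M. Uetz. Approximation in stochastic scheduling: The power of LP-based priority policies. *Journal of the ACM* 46, 1999.

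[Rot66] M. H. Rothkopf. Scheduling with random service times. *Management Science* 12, 1966.

[Sch11] U. Schwiegelshohn. An alternative proof of the Kawaguchi-Kyan bound for the Largest-Ratio-First rule. *Operations Research Letters* 39, 2011.

[Smi56] W. E. Smith. Various optimizers for single-stage production. *Naval Research Logistics Quarterly* 3, 1956.
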